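\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\til}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Minvol}{Minvol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\title{On the minimal volume of higher graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

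\begin{document}

\begin{abstract}
Connell and Su\'arez-Serrato determined which higher graph manifolds collapse,
estimated the minimal volume and minimal entropy when the pure pieces are locally
symmetric, and computed the minimal volume when they are hyperbolic. We give a short,
self-contained proof of these results. The lower bounds use barycenters of measures
on the parabolic points of one piece at a time, with no singular target space. The
upper bounds come from shrinking the centers of the fibers and making one slowly
varying conformal change.
\end{abstract}

\maketitle

\section{Introduction}

The following manifolds were introduced by C.~Connell and P.~Su\'arez-Serrato in
\cite{CS}.

\begin{Definition}\label{def:hgm}
Let $n\geq 3$. A closed connected smooth $n$--manifold $M$ is a {\em higher graph
manifold} if it is assembled from finitely many {\em pieces} $Z_i$ as follows.
\begin{enumerate}
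\item $V_i$ is a complete noncompact manifold of finite volume and pinched negative
curvature, of dimension $2\leq n_i\leq n$, and $M_i$ is what remains of $V_i$ after
deleting an open horospherical neighborhood of every cusp.
\item $Z_i\to M_i$ is a bundle, trivial near $\partial M_i$, whose fiber is a closed
infranilmanifold $N_i$ of dimension $n-n_i$ and whose structure group consists of
affine maps of $N_i$.
\item The boundary components of the $Z_i$ are glued in pairs, by diffeomorphisms
smoothly isotopic to affine ones.
\end{enumerate}
A piece is {\em pure} if $n_i=n$, so that $Z_i=M_i$.
\end{Definition}

\begin{Remark}\label{rem:conv}
Our conventions are those of \cite{CS}. An infranilmanifold is a quotient
$\Gamma\backslash G$ of a simply connected nilpotent Lie group by a freely acting
group $\Gamma<\Aff(G)=G\rtimes\Aut(G)$ in which $\Gamma\cap G$ is a lattice of finite
index. A diffeomorphism is affine if it lifts to a Lie group isomorphism followed by
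a left translation. The trivialization in (2) is affine on the fibers, and a boundary
component $N_i\times\Sigma$ carries the product structure. Here the cusp section
$\Sigma$ is an infranilmanifold (see \cite{BK}), with the structure given by the
horospheres when $V_i$ is locally symmetric. Isotopies do not change the
diffeomorphism type of $M$, so we take the gluing maps to be affine.
\end{Remark}

Write $K_g$ for the sectional curvature of a smooth metric $g$ on $M$. Following
M.~Gromov \cite{Gro}, set
\[
\Minvol(M)=\inf_{\abs{K_g}\leq 1}\Vol(M,g),\qquad
\Vol_K(M)=\inf_{K_g\geq -1}\Vol(M,g).
\]
Let $h(g)$ be the exponential growth rate of the volume of balls in the universal
cover $\til M$. The minimal volume entropy is $h(M)=\inf_g h(g)\Vol(M,g)^{1/n}$.
By Bishop's inequality $h(g)\leq n-1$ when $K_g\geq -1$, and so
\begin{equation}\label{eq:bishop}
h(M)^n\leq (n-1)^n\Vol_K(M)\leq (n-1)^n\Minvol(M).
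\end{equation}
The first theorem characterizes collapse.

\begin{Theorem}\label{thm:zero}
Let $M$ be a higher graph manifold. If $M$ has no pure piece, then $\Minvol(M)$,
$\Vol_K(M)$ and $h(M)$ vanish. Otherwise all three are positive.
\end{Theorem}

We normalize locally symmetric metrics of negative curvature to have maximal
curvature $-1$, and put $d=1,2,4,8$ in the real, complex, quaternionic and Cayley
hyperbolic cases. The entropy of the symmetric space is then $h_0=n+d-2$, and
$\abs{K}\leq\kappa^2$, where $\kappa=1$ if $d=1$ and $\kappa=2$ otherwise. When
$d>1$ we have $n\geq 2d$.

\begin{Theorem}\label{thm:main}
Suppose that the pure pieces $M_1,\dots,M_k$ of a higher graph manifold $M$ are
locally symmetric, and let $v=\sum_{i=1}^k\Vol(V_i)$. Then $V_1,\dots,V_k$ are
covered by the same symmetric space, and
\[
h_0^n\,v\ \leq\ h(M)^n\ \leq\ (n-1)^n\Vol_K(M)\ \leq\ (n-1)^n\Minvol(M)
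\ \leq\ (n-1)^n\kappa^n v .
\]
(All the terms are $0$ when $k=0$.)
\end{Theorem}

In the real hyperbolic case the two ends of this chain agree.

\begin{Corollary}\label{cor:hyp}
If the pure pieces are real hyperbolic, then $\Minvol(M)=\Vol_K(M)=v$ and
$h(M)=(n-1)v^{1/n}$.
\end{Corollary}

These statements contain Theorems 1, 3 and 4 of \cite{CS}, the last of which answered
a question of Frigerio, Lafont and Sisto \cite{FLS}. They also contain the converse
to Theorem 1 there, which was obtained from the additivity of simplicial volume. Our
contribution is the proof. We do not need simplicial volume, and we do not revisit
the results of \cite{CS} on that invariant or on asymptotic dimension.

The lower bound rests, as in \cite{CS}, on the barycenter method of Besson, Courtois
and Gallot \cite{BCG}, which was extended to cusped manifolds in \cite{BCS,St}. For
manifolds glued from pieces, the earlier proofs first build a target for all of $M$.
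In dimension three, J.~Souto \cite{S} and E.~Pieroni \cite{P} use degenerating
nonpositively curved metrics. In \cite{CS} the cusps are deformed and coned off to
give a family of CAT$(-1)$ spaces, for which the Jacobian estimate holds up to an
error. We use the complete manifolds $V_i$ themselves. Mass lying beyond a boundary
component of a lifted pure piece is placed at the corresponding parabolic point. A
barycenter can then exist only where no atom carries half of the mass, a threshold
that goes back to Douady and Earle \cite{DE}. This forces the domains of the
barycenter maps of different pieces to be disjoint, and their volumes simply add.

The upper bound in \cite{CS} uses Fukaya's collapse of infranil bundles \cite{F} and
the cusp metrics of \cite{BK}, with explicit curvature estimates in the transition
regions. We shrink only the center of each fiber, in the manner of Cheeger and Gromov
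\cite{CG}, and join the two sides of each gluing by a geodesic in the space of inner
products. Crude curvature bounds are enough, because a conformal change recovers the
sharp constant at the end.

\begin{Remark}
Y.~Ruan \cite{R} observed that the complex structures used for the Jacobian estimate
in \cite{BCG} do not exist on the Cayley plane, and repaired that case by a separate
argument. The same structures appear in \cite[Appendix A]{CS}.
Appendix~\ref{app:a} below proves the estimate for the four families at once, without
them.
\end{Remark}

\section{Proofs}

We begin with the upper bound. The metrics will depend on a parameter $T\geq 3$, and
$C$ denotes positive constants independent of $T$. Fix a smooth function
$\chi:\R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. By
the Koszul formula, the curvature of a metric is bounded in terms of the structure
functions $\inner{[E_a,E_b],E_c}$ of a local orthonormal frame and their first
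derivatives along the frame.

A metric $q$ on an infranilmanifold $W=\Gamma\backslash G$ is {\em invariant} if it
lifts to a left-invariant metric. Equivalently, it is an inner product on the Lie
algebra $\mf g$ preserved by the finite image of $\Gamma$ in $\Aut(G)$. Let
$\beta(q)$ be the norm of the bracket $\mf g\times\mf g\to\mf g$ with respect to $q$.

\begin{Definition}
A family $(q_T)_{T\geq3}$ of invariant metrics on $W$ is {\em thin} if, for a fixed
invariant metric $q$,
\[
\beta(q_T)\leq C,\qquad e^{-CT}q\leq q_T\leq Cq,\qquad \Vol(W,q_T)\leq Ce^{-T}.
\]
\end{Definition}

Affine diffeomorphisms carry thin families to thin families.

Consider a metric $q(t)+dt^2$, where the $q(t)$ are invariant and have a common
orthogonal basis $e_j$ with lengths $e^{a_j(t)}$. If $[e_i,e_j]=\sum_l c_{ij}^le_l$,
the orthonormal frame $\partial_t$, $E_j=e^{-a_j}e_j$ satisfies
\begin{equation}\label{eq:frame}
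[\partial_t,E_j]=-a_j'E_j,\qquad
[E_i,E_j]=\sum_l c_{ij}^l\,e^{a_l-a_i-a_j}E_l .
\end{equation}
So the curvature is bounded in terms of $a_j'$, $a_j''$ and the coefficients
$c_{ij}^le^{a_l-a_i-a_j}$.

The next lemma does all the gluing. It is an instance of the convexity of norms along
one-parameter groups, familiar from Kempf and Ness \cite{KN}.

\begin{Lemma}\label{lem:neck}
Let $q_T$ and $q_T'$ be thin families on $W$. There are metrics on $W\times[0,T]$
with $\abs K\leq C$ and volume at most $CTe^{-T}$ that equal $q_T+dt^2$ near $t=0$
and $q'_T+dt^2$ near $t=T$.
\end{Lemma}

\begin{proof}
Write $q_T'=q_T(A\,\cdot,\cdot)$ and put $q(t)=q_T(A^{\chi(t/T)}\cdot,\cdot)$. This
metric is invariant, since $A$ commutes with the action of $\Gamma$ on $\mf g$. In a
$q_T$--orthonormal eigenbasis of $A$ we have $a_j(t)=r_j\chi(t/T)$ with
$\abs{r_j}\leq CT$, so $a_j'$ and $a_j''$ are bounded. Each coefficient
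$c_{ij}^le^{a_l-a_i-a_j}$ is a constant times an exponential function of $\chi(t/T)$,
and so is $\Vol(W,q(t))$. These quantities therefore lie between their values at
$t=0$ and $t=T$, which are bounded by thinness.
\end{proof}

\begin{Lemma}\label{lem:nonpure}
A piece $Z$ that is not pure has metrics $g_T$ with $\abs K\leq C$ and volume at most
$Ce^{-T}$, which near each boundary component have the form $q_T+dt^2$ with $q_T$
thin.
\end{Lemma}

\begin{proof}
Let the fiber be $N=\Gamma\backslash G$. A bundle chart $O\times N$ over a ball $O$
is covered by $O\times G$, on which $G$ acts by left translations. A change of charts
lifts locally to $(x,z)\mapsto(x,a_xz)$, where $a_x\in\Aff(G)$ normalizes $\Gamma$.
Conjugation by $a_x$ is an automorphism of $G$ preserving the lattice $\Gamma\cap G$.
It is determined by its restriction to this lattice, by Malcev's theorem, and so it
is locally constant in $x$. Hence changes of charts and deck transformations
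conjugate left translations to left translations. It follows that the notion of a
metric on $Z$ with $G$--invariant lifts is independent of the chart. So is the
distribution $\mc Z$ tangent to the orbits of the center of $G$, and $\mc Z\neq 0$
because $G$ is nilpotent and nontrivial.

Using a partition of unity on the base, choose a metric $g$ with $G$--invariant lifts
which near each boundary component $W$ is $q+dt^2$, with $q$ invariant on $W$. Define
$g_T$ by multiplying lengths in $\mc Z$ by $e^{-T}$ and leaving $\mc Z^\perp$
unchanged. The volume is multiplied by at most $e^{-T}$.

On $O\times G$ take a $G$--invariant $g$--orthonormal frame made of fields
$E_a\in\mc Z^\perp$ and $E_\alpha\in\mc Z$. Its structure functions are functions on
$O$. The generators of the central translations commute with every $G$--invariant
field, and the $E_\alpha$ are combinations of these generators with coefficients
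depending only on $x\in O$. Therefore $[E_\alpha,E_{\alpha'}]=0$ and
$[E_a,E_\alpha]\in\mc Z$. In passing to the $g_T$--orthonormal frame
$E_a,\,e^TE_\alpha$, each nonzero structure function is thus multiplied by $1$ or by
$e^{-T}$, and its derivatives along $e^TE_\alpha$ are zero. As the base is compact,
$\abs K\leq C$.

On $W=N\times\Sigma$ we have shrunk a central subspace of the Lie algebra of $W$.
Brackets depend only on the components orthogonal to that subspace, and $q_T\leq q$.
So $\beta(q_T)\leq\beta(q)$, and $q_T$ is thin.
\end{proof}

We can now assemble the metrics on $M$.

\begin{Proposition}\label{prop:upper}
Suppose that the pure pieces of $M$, if there are any, are locally symmetric with
$\abs K\leq\kappa^2$ and $\sum\Vol(V_i)=v$. Then $\Minvol(M)\leq\kappa^nv$.
\end{Proposition}

\begin{proof}
A cusp of a locally symmetric $V_i$ is $W\times[0,\infty)$ with a metric $q(t)+dt^2$,
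where $q(t)$ is invariant. The Lie algebra of $W$ is an orthogonal sum
$\mf g=\mf g_1\oplus\mf g_2$, with $\mf g_2=[\mf g,\mf g]$ central of dimension
$d-1$, and $q(t)$ is obtained from $q(0)$ by multiplying lengths in $\mf g_j$ by
$e^{-jt}$. In an adapted basis the coefficients $c_{ij}^le^{a_l-a_i-a_j}$ do not
depend on $t$, so the family $q(T)$ is thin.

Put $t=0$ outside the cusps and identify the pure piece with
$\{t\leq T\}\subset V_i$. In each cusp use the metric $q(\tau(t))+dt^2$, where
\[
\tau(t)=t+(T-t)\,\chi(t-T+1).
\]
This is the symmetric metric for $t\leq T-1$, it is $q(T)+dt^2$ near $t=T$, and
$\abs K\leq C$ by \eqref{eq:frame}. Use Lemma~\ref{lem:nonpure} on the other pieces,
and insert a neck from Lemma~\ref{lem:neck} at each gluing. We obtain smooth metrics
$g_T$ on $M$ with $\abs{K}\leq C_0$, for a constant $C_0\geq 1$. They are locally
symmetric on the parts $\{t\leq T-1\}$ of the pure pieces, and the rest of $M$ has
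volume at most $CTe^{-T}$.

It remains to remove the constant $C_0$. Let $e^{2c}=C_0$, and put
$\phi=c\,\chi(3t/T-1)$ on the pure pieces and $\phi=c$ elsewhere. Outside
$\{t\leq 2T/3\}$ we have $\phi=c$, so the curvature of $\hat g_T=e^{2\phi}g_T$ lies
in $[-1,1]$ there. On $\{t\leq 2T/3\}$ the metric $g_T$ is locally symmetric. In the
cusps $\abs{dt}=1$ and $\abs{\nabla^2t}\leq 2$, so $d\phi$ and $\nabla^2\phi$ are
$O(1/T)$. Since $\phi\geq0$, the formula for curvature under a conformal change gives
\[
\abs{K_{\hat g_T}}\leq e^{-2\phi}\bigl(\abs{K_{g_T}}+2\abs{\nabla^2\phi}
+\abs{d\phi}^2\bigr)\leq\kappa^2+C/T .
\]
Finally, $\phi=0$ on $\{t\leq T/3\}$. The complement of this set has $g_T$--volume
tending to $0$, and the conformal change multiplies that volume by at most the
constant $e^{nc}$. Hence $\Vol(M,\hat g_T)\to v$. Rescale $\hat g_T$ to have
$\abs K\leq1$ and let $T\to\infty$.
\end{proof}

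We turn to the lower bound, which makes no use of the pieces that are not pure. Scale
each $V_i$ to have $K\leq-1$, keeping our normalization if it is locally symmetric.
Put $h_i=n+d-2$ if $V_i$ is locally symmetric, and $h_i=n-1$ otherwise.

We need the following standard facts about a simply connected complete manifold $X$
with $-a^2\leq K\leq-1$; see \cite{HI}. The Busemann function $b_\xi$ of a point
$\xi\in\partial X$ is $C^2$, its gradient $u$ is the unit vector pointing away from
$\xi$, and
\begin{equation}\label{eq:hess}
I-u\otimes u\ \leq\ \nabla^2b_\xi\ \leq\ a\,(I-u\otimes u).
\end{equation}

\begin{Proposition}\label{prop:entropy}
Let $M$ be a closed connected manifold of dimension $n\geq3$. Suppose it contains
pairwise disjoint $\pi_1$--injective submanifolds $M_1,\dots,M_k$ of dimension $n$,
each as in Definition~\ref{def:hgm}(1). Then every metric $g$ on $M$ satisfies
\[
h(g)^n\Vol(M,g)\geq\sum_{i=1}^k h_i^n\Vol(V_i).
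\]
\end{Proposition}

\begin{proof}
Identify the interior of $M_i$ with $V_i$ by stretching the collars along the cusps.
A {\em chamber} is a component $Y\subset\til M$ of the preimage of one of these
interiors. By $\pi_1$--injectivity, $Y$ is a universal cover of $V_i$, and its
stabilizer $\Gamma$ is the deck group. We write $X$ for $Y$ with the lifted
negatively curved metric, and $\overline X=X\cup\partial X$.

The boundary components of $Y$ in $\til M$ correspond to the parabolic fixed points
$\xi\in\partial X$ of $\Gamma$, of which there are infinitely many. Each boundary
component separates $\til M$, because $\til M$ is simply connected. So the components
of $\til M\setminus Y$ form a locally finite family of closed half-spaces $H_\xi$,
one for each $\xi$. Define
\[
f:\til M\to\overline X,\qquad f=\mathrm{id}\ \text{ on }Y,\qquad
f=\xi\ \text{ on }H_\xi .
\]
This map is continuous and $\Gamma$--equivariant.

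Fix $s>h(g)$ and let $\rho$ be the distance of $g$ on $\til M$. Let $\mu_x$ be the
restriction of the measure $e^{-s\rho(x,z)}\,d\!\Vol_g(z)$ to the complement of all
the chambers, and let $m(x)<\infty$ be its mass. These measures are
$\pi_1(M)$--equivariant and satisfy
\begin{equation}\label{eq:harnack}
\mu_x\leq e^{s\rho(x,x')}\mu_{x'} .
\end{equation}
For a given chamber put $w_\xi(x)=\mu_x(H_\xi)$. Then $\sum_\xi w_\xi=m$, and
$w_\xi>0$ because the $M_i$ are disjoint. The function $\rho(\cdot,z)$ is
$1$--Lipschitz, and it is smooth near a given $x$ for almost every $z$. By dominated
convergence, $w_\xi$ is $C^1$ and $\abs{dw_\xi}\leq sw_\xi$. With \eqref{eq:hess} and
\eqref{eq:harnack} this shows that
\[
S(x,y)=\sum_\xi w_\xi(x)\,\nabla b_\xi(y)\in T_yX
\]
is $C^1$ on $\til M\times X$. The vectors $\nabla b_\xi(y)$ are not all parallel, so
$\sum_\xi w_\xi\nabla^2b_\xi$ is positive definite. Thus $S(x,\cdot)$ is the gradient
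of a strictly convex function and has at most one zero.

Let $U_Y$ be the set of $x\in\til M$ for which this zero exists, and call the zero
$F(x)$. By the implicit function theorem, $U_Y$ is open and $F:U_Y\to X$ is $C^1$.
The map $F$ is $\Gamma$--equivariant, and $U_{\gamma Y}=\gamma U_Y$ for all
$\gamma\in\pi_1(M)$.

\medskip\noindent{\em The sets $U_Y$ are pairwise disjoint.}
If $x\in U_Y$, then at $F(x)$ we have
$w_\xi\nabla b_\xi=-\sum_{\eta\neq\xi}w_\eta\nabla b_\eta$. The unit vectors on the
right are distinct, so $w_\xi(x)<m(x)/2$ for every $\xi$. Now let $Y'\neq Y$ be
another chamber. Let $H$ be the component of $\til M\setminus Y$ containing $Y'$, and
$H'$ the component of $\til M\setminus Y'$ containing $Y$. The set
$\til M\setminus H$ is connected, contains $Y$ and misses $Y'$, so it lies in $H'$.
Hence $\mu_x(H)+\mu_x(H')\geq m(x)$, and $x$ cannot belong to both $U_Y$ and
$U_{Y'}$.

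\medskip\noindent{\em The map $F$ is onto.}
Fix $o\in X$. Identify $\overline X$ with the closed unit ball of $T_oX$ by
$\exp_o(re)\mapsto\tanh(r)e$ for unit vectors $e$, so that $\xi$ becomes
$-\nabla b_\xi(o)$. Diameters of subsets of $\overline X$ will be measured in this
Euclidean ball. We must find a zero of the average
\[
\bar f(x)=\frac1{m(x)}\int f\,d\mu_x=-\frac{S(x,o)}{m(x)} .
\]
The map $f$ has exactly one zero, near which it is a homeomorphism, and
$\abs{f(x)}\to1$ as $x\to\infty$ in $\til M$. We claim that $\bar f(x)-f(x)\to0$ as
$x\to\infty$. Granting this, the zeros of the straight-line homotopy from $f$ to
$\bar f$ stay in a compact set. On a relatively compact open neighborhood of that
set, $\bar f$ then has Brouwer degree $\pm1$ over $0$, and so it has a zero.

By equivariance, \eqref{eq:harnack} and the compactness of $M$, the proportion of
$\mu_x$ outside the ball $B(x,R)\subset\til M$ tends to $0$ as $R\to\infty$,
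uniformly in $x$. So the claim follows if, for each $R$,
\[
\diam f(B(x,R))\to0\quad\text{as }x\to\infty .
\]
On a ball that misses $Y$, the map $f$ is constant. Since $\Gamma$ acts cocompactly
on the closure of $Y$ in $\til M$, the $R$--balls that meet $Y$ lie in
$\Gamma$--translates of one compact set $D\subset\til M$. It is therefore enough to
show that $\diam\gamma f(D)\to0$ as $\gamma\to\infty$ in $\Gamma$.

Because $K\leq-1$, a convex subset of $X$ that is far from $o$ subtends a small angle
at $o$, and so has small diameter. Given $\eps>0$, take cusp neighborhoods in $V_i$
so deep that all their lifts, the horoballs $B_\xi$, have diameter less than $\eps$.
Let $\overline B_\xi$ be the closure in $\overline X$. The compact set $D$ meets only
finitely many of the sets $f^{-1}(\overline B_\xi)$, and the rest of $D$ is
relatively compact in $Y$. So $f(D)$ is covered by a metric ball $D'\subset X$ and
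finitely many $\overline B_\xi$, each of which we may assume meets $D'$. For all but
finitely many $\gamma$ we have $\diam\gamma D'<\eps$, and then
$\diam\gamma f(D)\leq3\eps$. This proves the claim.

\medskip
The last ingredient is the estimate of Besson, Courtois and Gallot, which is proved
in Appendix~\ref{app:a}.

\begin{Proposition}\label{prop:jac}
If $Y$ lies over $V_i$, then $\abs{\Jac F}\leq(s/h_i)^n$ on $U_Y$.
\end{Proposition}

Choose a chamber $Y_i$ over each $V_i$, with stabilizer $\Gamma_i$. By disjointness,
the quotients $\Gamma_i\backslash U_{Y_i}$ embed in $M$ as disjoint open sets. The
map $F$ descends to a $C^1$ surjection $\Gamma_i\backslash U_{Y_i}\to V_i$, so the
area formula gives
\[
\sum_i h_i^n\Vol(V_i)\leq s^n\sum_i\Vol(\Gamma_i\backslash U_{Y_i},g)
\leq s^n\Vol(M,g).
\]
Now let $s$ decrease to $h(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Without pure pieces, Proposition~\ref{prop:upper} gives $\Minvol(M)=0$, and the other
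two invariants vanish by \eqref{eq:bishop}.

In general, each $M_i$ is aspherical and its boundary components are
$\pi_1$--injective. By the homotopy sequence of the bundle, the boundary components
of $Z_i$ are $\pi_1$--injective in $Z_i$. So $\pi_1(M)$ is the fundamental group of a
graph of groups with vertex groups $\pi_1(Z_i)$, and these inject. After inserting a
collar at each gluing, the pure pieces are disjoint and
Proposition~\ref{prop:entropy} applies to them. If there is at least one, then
$h(M)>0$, and we conclude by \eqref{eq:bishop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:hyp}]
We first check that the type is constant, as in \cite{CS}. Suppose that a pure piece
has $d>1$, and let $\mf g=\mf g_1\oplus\mf g_2$ be the Lie algebra of one of its
boundary components. It is of Heisenberg type: $\mf g_2$ is its center, and
$[e,\mf g]=\mf g_2$ for every $e\notin\mf g_2$. If $\mf g=\mf a\oplus\mf b$ is a
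direct sum of ideals with $\mf a$ nonabelian, it follows that $\mf g_2\subset\mf a$.
Then the nilpotent algebra $\mf b$ has trivial center, so $\mf b=0$. On the other
hand, the boundary components of a piece that is not pure are products of two
infranilmanifolds of positive dimension. So all neighbors of our piece are pure, and
they have the same $d=1+\dim[\mf g,\mf g]$. Since $M$ is connected, all the pure
pieces have the same $d$, and hence the same universal cover.

The first inequality of the theorem is Proposition~\ref{prop:entropy}, which applies
by the previous proof. The next two are \eqref{eq:bishop}, and the last is
Proposition~\ref{prop:upper}. When $d=1$ we have $h_0=n-1$ and $\kappa=1$, so all
four are equalities.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:jac}}\label{app:a}

The reduction to a determinant inequality is that of \cite{BCG}. We deduce that
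inequality from the weighted arithmetic--geometric mean inequality and the following
lemma; compare \cite[Appendice B]{BCG}.

\begin{Lemma}\label{lem:scalar}
If $\lambda_1,\dots,\lambda_n>0$ have sum $1$, then
\[
\prod_j\left(\frac{n(1-\lambda_j)}{n-1}\right)^{n-1}\geq\ \prod_j n\lambda_j .
\]
\end{Lemma}

\begin{proof}
Fix $\theta>\frac1{n-1}$ and consider
$\Phi=\sum_j\bigl(\log(1-\lambda_j)-\theta\log\lambda_j\bigr)$ on the open simplex.
If $\lambda_1$ is the largest coordinate, then $1-\lambda_1\geq\lambda_j$ and
$1-\lambda_j\geq\frac12$ for all $j>1$. Hence
\[
\Phi\geq-(n-1)\log2-\Bigl(\theta-\frac1{n-1}\Bigr)\sum_j\log\lambda_j .
\]
So $\Phi$ tends to $+\infty$ at the boundary and has a minimum. At the minimum,
$\frac1{1-\lambda_j}+\frac\theta{\lambda_j}$ is independent of $j$. If the smallest
coordinate $a$ differs from another coordinate $b$, this says that
$ab=\theta(1-a)(1-b)$. That is impossible, because $1-a\geq b$ and $1-b\geq(n-1)a$.
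The minimum is therefore at $\lambda_j=1/n$. Let $\theta$ decrease to $\frac1{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jac}]
Fix $x\in U_Y$ and put $y=F(x)$. Let $\E$ denote the average over $\xi$ with weights
$w_\xi(x)/m(x)$. Write $u=\nabla b_\xi(y)$ and $dw_\xi=-sw_\xi\alpha$ at $x$, so that
$\abs u=1$ and $\abs\alpha\leq1$. Differentiating $S(x,F(x))=0$ gives
\[
L\circ d_xF=sA,\qquad\text{where}\quad L=\E\bigl[\nabla^2b_\xi(y)\bigr],\quad
A=\E[u\otimes\alpha].
\]
Let $e_j$ be an orthonormal eigenbasis of $\Lambda=\E[u\otimes u]$, with eigenvalues
$\lambda_j$. They have sum $1$, so $P=\prod_jn\lambda_j\leq1$. Choose an orthonormal
basis $e'_j$ of $T_x\til M$ in which the matrix $\inner{Ae'_l,e_j}$ is triangular. By
Cauchy--Schwarz and $\sum_j\E[\alpha(e'_j)^2]\leq1$,
\[
\abs{\det A}=\prod_j\abs{\E\bigl[\inner{u,e_j}\alpha(e_j')\bigr]}
\leq\prod_j\bigl(\lambda_j\,\E[\alpha(e_j')^2]\bigr)^{1/2}\leq n^{-n}P^{1/2}.
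\]
We may thus assume that $P>0$, and it remains to prove
\begin{equation}\label{eq:det}
\det L\geq(h_i/n)^nP^{1/2}.
\end{equation}

If $X$ is symmetric, then $\nabla^2b_\xi=\sqrt{-R(\cdot,u)u}=I-u\otimes u+Q_u$, where
$Q_u$ is the orthogonal projection onto the $(d-1)$--dimensional eigenspace of
$R(\cdot,u)u$ with eigenvalue $-4$. The formula
\[
3Q_u=-R(\cdot,u)u-\abs u^2I+u\otimes u
\]
shows that $Q_u$ is quadratic in $u$ and that $\inner{Q_ue,e}=\inner{Q_eu,u}$. In
particular $\E[Q_u]=\sum_j\lambda_jQ_{e_j}$. If $X$ is not symmetric, put $d=1$ and
$Q_u=0$, and use \eqref{eq:hess}. In both cases $h_i=(n-1)+(d-1)$ and
\[
L\geq I-\Lambda+\sum_j\lambda_jQ_{e_j}.
\]

Let $v_l$ be an orthonormal eigenbasis of $L$, with eigenvalues $\ell_l$. The
nonnegative matrices
\[
p_{lj}=(n-1)\inner{v_l,e_j}^2,\qquad
q_{lj}=\inner{Q_{e_j}v_l,v_l}=\inner{Q_{v_l}e_j,e_j}
\]
have all row and column sums equal to $n-1$ and $d-1$, respectively. Put
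$\nu_j=n(1-\lambda_j)/(n-1)$. The weighted arithmetic--geometric mean inequality
gives
\[
\frac{n\ell_l}{h_i}\ \geq\ \sum_j\frac{p_{lj}}{h_i}\,\nu_j
+\sum_j\frac{q_{lj}}{h_i}\,n\lambda_j
\ \geq\ \prod_j\nu_j^{\,p_{lj}/h_i}\,(n\lambda_j)^{q_{lj}/h_i}.
\]
Multiplying over $l$ and applying Lemma~\ref{lem:scalar}, we get
\[
(n/h_i)^n\det L\ \geq\ \Bigl(\prod_j\nu_j^{\,n-1}\Bigr)^{1/h_i}P^{(d-1)/h_i}
\ \geq\ P^{d/h_i}.
\]
Finally $n\geq d+2$, because $n\geq3$ and, when $d>1$, $n\geq2d$. Hence
$d/h_i\leq\frac12$, and \eqref{eq:det} follows from $P\leq1$.
\end{proof}

\begin{thebibliography}{BCG}

\bibitem[BK]{BK} I.~Belegradek and V.~Kapovitch, {\em Classification of negatively
pinched manifolds with amenable fundamental groups}, Acta Math. {\bf 196} (2006),
229--260.

\bibitem[BCG]{BCG} G.~Besson, G.~Courtois and S.~Gallot, {\em Entropies et
rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative},
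Geom. Funct. Anal. {\bf 5} (1995), 731--799.

\bibitem[BCS]{BCS} J.~Boland, C.~Connell and J.~Souto, {\em Volume rigidity for
finite volume manifolds}, Amer. J. Math. {\bf 127} (2005), 535--550.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, {\em Collapsing Riemannian manifolds while
keeping their curvature bounded.~I}, J. Differential Geom. {\bf 23} (1986), 309--346.

\bibitem[CS]{CS} C.~Connell and P.~Su\'arez-Serrato, {\em On higher graph manifolds},
arXiv:1208.4876.

\bibitem[DE]{DE} A.~Douady and C.~J.~Earle, {\em Conformally natural extension of
homeomorphisms of the circle}, Acta Math. {\bf 157} (1986), 23--48.

\bibitem[FLS]{FLS} R.~Frigerio, J.-F.~Lafont and A.~Sisto, {\em Rigidity of high
dimensional graph manifolds}, Ast\'erisque {\bf 372} (2015).

\bibitem[F]{F} K.~Fukaya, {\em Collapsing Riemannian manifolds to ones with lower
dimension.~II}, J. Math. Soc. Japan {\bf 41} (1989), 333--356.

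\bibitem[G]{Gro} M.~Gromov, {\em Volume and bounded cohomology}, Publ. Math. IH\'ES
{\bf 56} (1982), 5--99.

\bibitem[HI]{HI} E.~Heintze and H.-C.~Im~Hof, {\em Geometry of horospheres},
J. Differential Geom. {\bf 12} (1977), 481--491.

\bibitem[KN]{KN} G.~Kempf and L.~Ness, {\em The length of vectors in representation
spaces}, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[P]{P} E.~Pieroni, {\em Minimal entropy of $3$-manifolds}, Ph.D. thesis,
Sapienza Universit\`a di Roma, 2019, arXiv:1902.09190.

\bibitem[R]{R} Y.~Ruan, {\em The Cayley hyperbolic space and volume entropy
rigidity}, arXiv:2203.14418.

\bibitem[S]{S} J.~Souto, {\em Geometric structures on $3$-manifolds and their
deformations}, Ph.D. thesis, Universit\"at Bonn, 2001.

\bibitem[St]{St} P.~Storm, {\em The minimal entropy conjecture for nonuniform rank
one lattices}, Geom. Funct. Anal. {\bf 16} (2006), 959--980.

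\end{thebibliography}

\end{document}
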